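\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}\newcommand{\cC}{\mathcal C}\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Uniqueness and localization of random gradient states for non-convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gradient interfaces in an i.i.d.\ random field in dimension $d\ge3$. Cotar and K\"ulske constructed shift-covariant gradient Gibbs measures for this model without assuming convexity. They asked whether these are determined by their tilt, and they expected that the heights have no Gibbs measure for $d=3,4$. Both questions have been answered for uniformly convex potentials.

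We treat a class of non-convex potentials, which includes multi-well potentials, at low temperature and small tilt. We prove that the shift-covariant gradient Gibbs measure with a given tilt is unique. Its mean square height differences at distance $r$ are of order $r$ for $d=3$, of order $\log r$ for $d=4$, and bounded for $d\ge5$. A Gibbs measure with bounded second moments for the heights exists if and only if $d\ge5$. The proof conditions on the sum of several replicas, which turns their differences into a Gaussian free field with sparse defects.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setup}
An effective interface is a function $\phi:\Z^d\to\R$. For a bond $e=(x,x+e_i)$ write $\nabla\phi(e)=\phi(x+e_i)-\phi(x)$. For $\Lambda\subset\Z^d$ let $\bar\Lambda$ be the set of bonds with an endpoint in $\Lambda$. We consider model A of \cite{CK12}, with the finite-volume Hamiltonian
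\begin{equation}\label{H}
H_\Lambda[\xi](\phi)=\beta\sum_{e\in\bar\Lambda}V(\nabla\phi(e))-\lambda\sum_{x\in\Lambda}\xi(x)\phi(x).
\end{equation}
Throughout, $d\ge3$ and the following two assumptions are in force.
\begin{itemize}
\item[(V)] $V$ is continuous, $C^2$ near $0$, and for some $A>0$
\[
As^2\le V(s)\le\tfrac12V''(0)s^2\qquad\text{for all }s\in\R .
\]
We normalize $V''(0)=1$.
\item[(D)] Under $\P$, with expectation $\E$, the $\xi(x)$ are i.i.d.\ with mean $0$ and variance $1$, and their law satisfies a logarithmic Sobolev inequality.
\end{itemize}
Assumption (V) requires no convexity, monotonicity or symmetry. Up to normalization, it holds for $V(s)=cs^2+1-\cos s$ with any $c>0$, which has many wells when $c$ is small. It also holds for the Gaussian mixtures $V(s)=-\log\int e^{-\kappa s^2/2}\varrho(\dd\kappa)$ of \cite{BK,BS}, where $\varrho$ is a probability measure with compact support in $(0,\infty)$. Gaussian and uniform fields satisfy (D).

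\subsection{Gibbs measures and gradient Gibbs measures}
A \emph{Gibbs measure} for $\xi$ is a law of $\phi$ whose conditional density in each finite $\Lambda$, given the heights outside, is proportional to $e^{-H_\Lambda[\xi]}$. A \emph{gradient Gibbs measure} is a law of $\eta=\nabla\phi$ with the same property, the heights being defined up to a constant. A \emph{random} (gradient) Gibbs measure is a measurable map $\xi\mapsto\mu[\xi]$ whose values are a.s.\ (gradient) Gibbs measures for $\xi$. It is \emph{shift-covariant} if the joint law $\P(\dd\xi)\mu[\xi]$ is invariant under the shifts $\tau_x$. We identify maps that agree a.s.

\begin{defn}\label{tilt}
A random gradient Gibbs measure has \emph{tilt} $u\in\R^d$ if $\sup_e\E\mu[\xi](\eta_e^2)<\infty$ and
\[
\E\mu[\xi]\big((\phi(x)-\phi(0)-u\cdot x)^2\big)=o(|x|^2)\qquad\text{as }|x|\to\infty.
\]
\end{defn}
By the mean ergodic theorem, this holds whenever the averaged measure $\E\mu[\xi]$ is ergodic, square integrable and has mean gradient $u$. That is the class in which uniqueness is usually stated \cite{FS,CK15}.

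\subsection{Main results}
The arguments of Larkin \cite{La} and of Imry and Ma \cite{IM} predict that a random field raises the lower critical dimension of an interface from $2$ to $4$, whatever the interaction. Van Enter and K\"ulske \cite{EK} showed that for $d=2$ even the gradient states disappear. Cotar and K\"ulske \cite{CK12} proved that they exist for $d\ge3$, for non-convex potentials as well. They raised the question of uniqueness. For quadratic $V$ they excluded Gibbs measures for the heights in $d=3,4$, and they conjectured the same for general $V$.

For uniformly convex $V$, uniqueness was proved in \cite{CK15}, the predicted fluctuations by Dario, Harel and Peled \cite{DHP}, and convergence to the thermodynamic limit by Dario \cite{D}. These proofs couple Langevin dynamics, and convexity is essential to them.

Without convexity, uniqueness can fail already in the absence of disorder \cite{BK}. The pure model has been analyzed at high temperature \cite{CDM,CD}, and at zero tilt for Gaussian mixtures and monotone potentials \cite{BS,BCS}. At low temperature, strict convexity of the surface tension and the scaling limit come from a renormalization group analysis \cite{AKM,ABKM,AK}. For a different kind of disorder, acting on the bonds, see \cite{BC}. None of these works covers a random field. In the low-temperature regime the field forces regions of all sizes into the non-convex part of $V$, and it breaks the symmetry $\phi\to-\phi$.

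\begin{thm}[Uniqueness]\label{T1}
There are $\beta_0,u_0>0$ with the following property. For $\beta\ge\beta_0$, $|u|\le u_0$ and $0<\lambda\le\sqrt\beta$, there is exactly one shift-covariant random gradient Gibbs measure $\mu^u[\xi]$ with tilt $u$. The joint law $\P(\dd\xi)\mu^u[\xi]$ is ergodic.
\end{thm}

Let $G_\infty$ be the Green's function of $-\Delta$ on $\Z^d$, and put
\[
\Gamma(x)=\sum_z\big(G_\infty(x-z)-G_\infty(-z)\big)\xi(z),\qquad
\Psi_d(r)=\begin{cases}r,&d=3,\\ \log(1+r),&d=4,\\1,&d\ge5.\end{cases}
\]
The series converges in $L^2$, and $\E\Gamma(x)^2$ is comparable to $\Psi_d(|x|)$ for $x\neq0$.

\begin{thm}[Larkin's law]\label{T2}
For every $\varepsilon>0$, the constants $\beta_0,u_0$ can be chosen so that for all $x$
\[
\E\mu^u[\xi]\Big(\big(\phi(x)-\phi(0)-u\cdot x-\tfrac\lambda\beta\Gamma(x)\big)^2\Big)\le\varepsilon\,\frac{\lambda^2}{\beta^2}\Psi_d(|x|)+\frac C\beta .
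\]
Here $C$ depends only on $d$, $A$ and the law of $\xi(0)$.
\end{thm}

\begin{thm}[Lower critical dimension]\label{T3}
Let $\beta,u,\lambda$ be as in Theorem \ref{T1}. A random Gibbs measure $\nu[\xi]$ with
\[
\sup_x\E\nu[\xi]\big((\phi(x)-u\cdot x)^2\big)<\infty
\]
exists if and only if $d\ge5$. For $d\ge5$ it can be chosen so that $\phi(x)-u\cdot x$ is shift-covariant.
\end{thm}

To our knowledge these are the first uniqueness and localization results for the random-field model at low temperature with non-convex $V$. They do not cover the whole class of \cite{CK12}: the upper bound in (V) and assumption (D) are used in the proof. Nonexistence is shown under a second moment bound, whereas \cite{CK12} bounds only the thermal means. We do not identify the scaling limit.

The method is as follows. We take $K$ independent replicas and condition on their mean. The upper bound in (V) lets us write the law of their differences exactly as a Gaussian free field with defects on a random set of marked bonds. Isolated defects can be integrated out, leaving a uniformly log-concave measure. On the remaining defects we use a Peierls estimate, which works because the mean of one bad replica and many good ones has little energy. The estimate also holds when the replicas feel different fields, and this lets us combine it with concentration in the disorder. A continuity argument then shows that large gradients are sparse. No renormalized couplings have to be followed.

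Several ingredients are borrowed. Duplicated variables are classical \cite{Le}. Mixture representations of gradient models appear in \cite{BK,BS,BCS}, and restoring convexity by partial integration in \cite{CDM}. The hierarchy of defects follows \cite{FrS}, the counting of witnesses follows \cite{Ra}, and variance inequalities in the disorder are used as in \cite{CK15,DHP}.

The paper is organized as follows. Section 2 collects preliminary facts. Section 3 studies Gaussian fields with sparse defects. Section 4 proves the sparsity of large gradients, and Section 5 proves the three theorems.

\section{Preliminary notions}

\subsection{Constants and scales}
Constants $C,c$ depend only on $d$, $A$ and the law of $\xi(0)$. Put $a=A/4$ and $K=\lceil4/a\rceil$. Let $\alpha=\alpha(d)\in(0,1)$ be the number fixed in the proof of Proposition \ref{heal}, and let $p=\lceil6/\alpha\rceil$. For a large integer $L$, set $L_i=L^{q^i}$ for $i\ge0$, and for $i\ge1$
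\[
S_i=L_{i-1}^{2d},\qquad \rho_i=S_i^p,\qquad M_i=\rho_i^{20d},\qquad R_i=M_i^8,\qquad r_i=S_iR_i .
\]
The integer $q=q(d)$ is so large that $r_i^{10d}\le L_i$. We also put $n=q^2$ and $Q=(2n)^{5d}$. All statements below are for $L$ large, and then $N$ large.

We work on $\T=(\Z/N\Z)^d$, with bond set $E$, and define $J$ by $L_J\le N<L_{J+1}$. Thus $n^J\ge(\log N)^2/(q\log L)^2$. Distances are in the supremum norm, a bond is located at its initial vertex, and $\br x=1+|x|$. We write $\|\cdot\|$ for the $\ell^2$ norm and $\|\cdot\|_X$ for the $\ell^2$ norm on $X$. For $\kappa\ge0$ we write $\kappa(X)=\sum_{e\in X}\kappa_e$.

\subsection{The model on the torus}
Let $\vartheta=L^{-7dq-2}/K$ and $\beta_*=(1+\vartheta)\beta$. Substitute $u\cdot x+\beta_*^{-1/2}\phi(x)$ for $\phi(x)$ in \eqref{H}. Up to boundary terms, the field becomes $\sigma\xi$ with $\sigma=\lambda\beta_*^{-1/2}\le1$, and a bond in direction $i$ carries the potential
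\[
V_e(t)=\beta\big[V(u_i+\beta_*^{-1/2}t)-V(u_i)-V'(u_i)\beta_*^{-1/2}t\big].
\]
If $u_0$ is small and $\beta_0$ is large, depending on $L$ and $V$, then $at^2\le V_e(t)\le t^2/2$. Moreover, for $|s|\le L$,
\begin{equation}\label{W}
V_e(t)-V_e(s)-V_e'(s)(t-s)\ \begin{cases}\le\frac12(t-s)^2&\text{for all }t,\\ \ge(\frac12-\vartheta)(t-s)^2&\text{for }|t|\le L.\end{cases}
\end{equation}
To see this, choose $r$ with $|V''-1|\le\vartheta$ on $[-r,r]$, and consider $V(t)-V(s)-V'(s)(t-s)$. For $|t|\le r$ use Taylor's formula. For $|t|>r$ and $s$ small enough, (V) puts it between $\frac A2(t-s)^2$ and $\frac{1+\vartheta}2(t-s)^2$. We use these rescaled heights from now on.

Let $\cX\subset\R^E$ be the space of gradients, and let $G$ be the inverse of $-\Delta$ on functions of mean zero, with $G1=0$. Then $\Pi=\nabla G\nabla^*$ is the orthogonal projection onto $\cX$. Define a probability measure on $\cX$ by
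\[
\mu_N[\xi](\dd\eta)\propto\exp\Big(-\sum_eV_e(\eta_e)+(h,\eta)\Big)\dd\eta,\qquad h=\sigma\nabla G\xi .
\]
Write $\mathbf P$ and $\mathbf E$ for the joint law of $(\xi,\eta)$ and its expectation. This law is shift-invariant. Comparing Gaussian integrals as in \cite{CK12} gives $\log\mu_N[\xi](e^{a\|\eta\|^2/2})\le C(|E|+\|h\|^2)$. Since $d\ge3$, we have $\E h_e^2\le C$. Hence
\begin{equation}\label{apriori}
\mathbf E\eta_e^2\le C,\qquad \mathbf E\|\eta\|^4\le N^C .
\end{equation}

By (D), the field $\xi$ satisfies a Poincar\'e inequality with a constant independent of $N$. Also, whenever $\P(\Omega)\ge1/3$,
\begin{equation}\label{conc}
\P\big(\inf\nolimits_{\xi'\in\Omega}\|\xi-\xi'\|\ge t\big)\le Ce^{-ct^2};
\end{equation}
see \cite{Led}.

\subsection{Green's functions and weights}
We use the standard bounds $|\nabla^kG(x)|\le C\br x^{2-d-k}$ for $k\le3$. They show that $\Pi$ is a Calder\'on--Zygmund operator, uniformly in $N$. Therefore
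\begin{equation}\label{CZ}
\|\omega\Pi g\|\le C\|\omega g\|
\end{equation}
for every weight $\omega$ such that $\omega^2$ has Muckenhoupt $A_2$ constant at most $C$; see \cite{AV}. We need two such weights. The first is $\omega=\br{\cdot-e}^{5/4}$. The second is $\omega=(\mathcal MF)^{1/4}$, where $F>0$ and $\mathcal M$ is the Hardy--Littlewood maximal operator \cite{CR}.

Schur's test, with the test function $\br{\cdot-e}^{-d/2}$, gives
\begin{equation}\label{schur}
\big\|\br{\cdot-e}^{-9/8}\nabla G\hat\xi\big\|^2\le C\sum_z\br{z-e}^{-1/4}\hat\xi(z)^2\qquad\text{for all }\hat\xi\in\R^\T .
\end{equation}

\subsection{Log-concave measures}
Let $P$ be an orthogonal projection, and let $\Phi$ be smooth with $\|\Phi''\|\le1/2$. Consider the probability measure proportional to $e^{-\|\delta\|^2/2+\Phi(\delta)}$ on an affine space parallel to $\ran P$. Differentiating its stationary Langevin dynamics $\delta_t$ in the initial condition gives the Helffer--Sj\"ostrand formula \cite{HS}:
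\begin{equation}\label{HS}
\Cov(F_1,F_2)=\int_0^\infty E\big(F_1'(\delta_t),\mathsf J_tPF_2'(\delta_0)\big)\dd t .
\end{equation}
Here $\mathsf J_0=1$ and $\dot{\mathsf J}_t=(P\Phi''(\delta_t)-1)\mathsf J_t$. If $\|P\Phi''\|\le\epsilon$ in some operator norm, then in the same norm
\begin{equation}\label{flow}
\|\mathsf J_t-e^{-t}\|\le e^{-t}(e^{\epsilon t}-1).
\end{equation}
If $\|\Phi''\|\le\epsilon$ in the Euclidean norm, centered $1$-Lipschitz functions are sub-Gaussian with variance parameter $(1-\epsilon)^{-1}$ \cite{Led}.

\section{Gaussian fields with sparse defects}

In this section there is no disorder. Fields take values in $\R^K_0=\{\delta\in\R^K:\sum_r\delta^r=0\}$, operators act componentwise, and $\gamma$ is the standard Gaussian measure on $\cX\otimes\R^K_0$. We first integrate out the defects and then derive covariance bounds.

\begin{defn}
A \emph{sparse family} is a collection of disjoint sets $Y\subset E$, called clusters, each with a level $i\in\{1,\dots,J\}$. A cluster of level $i$ has at most $S_i$ bonds and diameter at most $S_i\rho_i$. Its distance from every other cluster of level at least $i$ exceeds $\rho_i$. A set $X\subset E$ is \emph{far} from the family if its distance from each cluster of level $i$ exceeds $R_i$.
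\end{defn}

For each cluster $Y$ of level $i$, let $f_Y\ge0$ be a bounded measurable function of $\delta|_Y$ that vanishes outside a set of diameter $2S_i$. We study probability measures of the form
\begin{equation}\label{nu}
\nu(\dd\delta)\propto\gamma(\dd\delta)\prod_Yf_Y(\delta).
\end{equation}
The tilted measure $\nu_t\propto e^{(t,\delta)}\nu$ is a translate of a measure of the same form.

\subsection{Integrating out the defects}
Define the \emph{island} $D_Y\subset\T$ of a cluster $Y$ by induction on its level $i$. Take the vertices within distance $\rho_i/4$ of $Y$, and add every island of lower level whose bond set meets the bond set of these vertices. Islands of lower level have diameter at most $S_i$, so $D_Y$ lies within $\rho_i/3$ of $Y$. Consequently, two islands are either nested or have disjoint bond sets, and $|\bar D_Y|\le\rho_i^{2d}$.

For an island $D$, let $P_D$ be the orthogonal projection onto the gradients of functions supported in $D$. Let $\gamma_D$ be the standard Gaussian measure on $\ran P_D$. For a gradient field $w$ on $\bar D$, the field $y=(1-P_D)w$ is the gradient of a function harmonic in $D$; we call such fields \emph{harmonic}. Put
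\[
F_D(w)=\log\int\gamma_D(\dd\zeta)\prod_{Y\subset\bar D}f_Y(y+\zeta).
\]
Functions of gradient fields on $\bar D$ are extended to all fields on $\bar D$ by orthogonal projection.

Let $B\subset\bar D$ be a union of clusters. Let $Z_B$ be the orthogonal complement in $\ran P_D$ of the fields that vanish on $B$. For a gradient field $w$ there is a function $\psi$, supported on the endpoints of $B$, with
\begin{equation}\label{lift}
\nabla\psi=w\text{ on }B,\qquad \|\psi\|_\infty\le|B|^{1/2}\|w\|_B .
\end{equation}
The projection $I_Bw$ of $\nabla\psi$ onto $Z_B$ is the unique element of $Z_B$ equal to $w$ on $B$. It satisfies $\|I_Bw\|\le C|B|\,\|w\|_B$.

\begin{prop}\label{heal}
For every island $D$, the function $F_D$ is smooth and $\|F_D''\|\le1/L$.
\end{prop}

\begin{proof}
We prove by induction that $\|F_D''\|\le\epsilon_i:=\sum_{k\le i}S_k^{-1}$ at level $i$. Let $D=D_Y$ have level $i$, and abbreviate $S=S_i$, $\rho=\rho_i$, $Z=Z_Y$ and $I=I_Y$. Let $\Phi$ be the sum of $F_{D'}$ over the maximal islands $D'$ strictly inside $D$. Its Hessian is block diagonal, so $\|\Phi''\|\le\epsilon_{i-1}$.

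Let $P^\circ$ project onto the fields in $\ran P_D$ that vanish on $Y$, and let $\gamma^\circ$ be the standard Gaussian measure on $\ran P^\circ$. For $w\perp\ran P^\circ$ put
\[
F^\circ(w)=\log\int e^{\Phi(w+\zeta)}\gamma^\circ(\dd\zeta).
\]
In $F_D$, integrate first over the spaces $\ran P_{D'}$. This replaces the lower-level factors by $e^\Phi$. Then substitute $\zeta=\zeta^\circ+z-Iy$, with $\zeta^\circ\in\ran P^\circ$ and $z\in Z$. For harmonic $y$ we obtain, up to a constant factor,
\begin{equation}\label{rep}
e^{F_D(y)}=\int_Zf_Y(z)e^{\Theta(y,z)}\dd z,\qquad\Theta(y,z)=-\tfrac12\|z-Iy\|^2+F^\circ(y-Iy+z).
\end{equation}
The variable $z$ ranges over a set of diameter at most $CS^2$.

\emph{Step 1: $\|(F^\circ)''\|\le\epsilon_{i-1}$.} The lower bound follows from
\begin{equation}\label{hess}
(F^\circ)''[w_1,w_2]=E\,\Phi''[w_1,w_2]+\Cov\big((\Phi',w_1),(\Phi',w_2)\big).
\end{equation}
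For the upper bound, note that $\frac12\|\zeta\|^2+\frac12\epsilon_{i-1}\|w\|^2-\Phi(w+\zeta)$ is jointly convex in $(w,\zeta)$, and apply Pr\'ekopa's theorem.

\emph{Step 2: harmonic fields couple weakly to $Z$.} Fix an endpoint $x_0$ of a bond of $Y$. Let $k(x)$ count the integers $0\le k<|x-x_0|$ for which no bond of $Y$ joins the spheres of radii $k$ and $k+1$ about $x_0$. Put $\omega(x)=(S+k(x))^\alpha$. Then $\omega\ge\br{x-x_0}^\alpha/2$ and $|\nabla\omega|\le C\alpha\omega/\br{x-x_0}$. The weight is constant across each bond of $Y$, and it varies by a factor at most $2$ on each $\bar D'$.

Let $P^\circ g=\nabla v$, with $v$ supported in $D$. Since $\nabla(\omega^2v)\in\ran P^\circ$, we have $(\nabla v-g,\nabla(\omega^2v))=0$. With $H=\|\omega v/\br{\cdot-x_0}\|$ this gives
\[
\|\omega\nabla v\|^2\le\|\omega g\|\|\omega\nabla v\|+C\alpha\big(\|\omega g\|+\|\omega\nabla v\|\big)H .
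\]
Hardy's inequality on $\Z^d$, $d\ge3$, gives $H\le C\|\nabla(\omega v)\|\le C\|\omega\nabla v\|+C\alpha H$. So we can fix $\alpha=\alpha(d)$ such that $\|\omega P^\circ g\|\le2\|\omega g\|$. By \eqref{hess}, \eqref{HS} and \eqref{flow},
\[
|(F^\circ)''[w_1,w_2]|\le C\|\omega^{-1}w_1\|\,\|\omega w_2\| .
\]

Now let $y_1$ be harmonic with $\|y_1\|=1$. The mean value inequality gives $|y_1|\le C\rho^{-d/2}$ within distance $\rho/8$ of $Y$. Hence
\[
\|\omega^{-1}y_1\|\le C\rho^{-\alpha},\qquad\|Iy_1\|\le CS^{3/2}\rho^{-d/2}.
\]
If $\psi$ is supported at $x_0$, then $\|\omega(1-P^\circ)\nabla\psi\|\le CS|\psi(x_0)|$. Every $z\in Z$ equals $(1-P^\circ)\nabla\psi$ with $\psi$ as in \eqref{lift}. Summing over the endpoints $x_0$, we find, with $\tau=CS^3\rho^{-\alpha}$,
\[
|(F^\circ)''[y_1,z]|\le\tau\|z\|,\qquad\|Iy_1\|\le\tau .
\]

\emph{Step 3.} By \eqref{rep},
\[
F_D''[y_1,y_1]=E\,\partial_{y_1}^2\Theta+\Var(\partial_{y_1}\Theta),
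\]
where the expectation and variance are over $z$. The first term is at most $\epsilon_{i-1}(1+\tau^2)+\tau^2$ in absolute value. The function $\partial_{y_1}\Theta$ is $3\tau$-Lipschitz in $z$, so its variance is at most $CS^4\tau^2$. Finally, $CS^{10}\rho^{-2\alpha}\le S^{-1}$ by the choice of $p$.
\end{proof}

\subsection{Covariance bounds}
Let $M(e)=M_i$ if $e$ belongs to the bond set of a maximal island of level $i$, and $M(e)=1$ if it belongs to none. Call $\omega$ \emph{adapted} if it satisfies \eqref{CZ} and varies by a factor at most $C$ on the bond set of each maximal island. Let $\cC$ be the covariance operator of $\nu$.

\begin{prop}\label{cov}
\begin{enumerate}
\item[(a)] For adapted $\omega$, we have $\|\omega M^{-1}\cC g\|\le C\|\omega Mg\|$.
\item[(b)] If there are at most $C|E|/L_i$ clusters of level $i$, for each $i$, then
\[
\|(\cC-\Pi)g\|^2\le CL^{-2}|E|\,\|g\|_\infty^2.
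\]
\item[(c)] If all levels are at most $j$ and $|F(\delta)-F(\delta')|\le|E|^{-1}\sum_e|\delta_e-\delta'_e|$, then
\[
\nu(|F-\nu(F)|>t)\le C\exp(-ct^2|E|/M_j^2).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $P=\sum P_D$ and $\Phi=\sum F_D$, with sums over the maximal islands. The field $y=(1-P)\delta$ has the same law under $\nu$ as under $\tilde\nu\propto e^\Phi\gamma$. Outside the islands, $\delta=y$.

Given $y$, the maximal islands are independent under $\nu$. Take one of level $i$. Let $B$ be the union of its clusters, and put $v=\rho_i^{2d}$. On $\bar D$ we have
\begin{equation}\label{inside}
\delta=y-I_By+z+\zeta^\circ .
\end{equation}
Here $\zeta^\circ$ is a standard Gaussian vector in a subspace, independent of $z$. The vector $z\in Z_B$ has density proportional to $\prod f_Y(z)e^{-\|z-I_By\|^2/2}$, and lies in a set of diameter at most $v^3$. Thus the conditional covariance on $\bar D$ has norm at most $1+v^6\le M_i$. The derivative of the conditional mean in $y$ is $1-I_B+\Cov(z)I_B$, whose norm is at most $Cv^7\le M_i$.

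Let $\Sigma(\delta)$ be the full conditional covariance, and $T(\delta)$ the derivative in $\delta$ of the full conditional mean. Both are block diagonal, with blocks bounded by $M$. Outside the islands, $\Sigma=0$ and $T=1$. Applying \eqref{HS} to $\tilde\nu$ gives
\begin{equation}\label{C}
\cC=E\,\Sigma+\int_0^\infty E\big[T(\delta_t)\,\mathsf J_t\,\Pi\,T(\delta_0)^*\big]\dd t .
\end{equation}
For adapted $\omega$, Proposition \ref{heal} shows that \eqref{flow} holds in the norm $\|\omega\,\cdot\|$ with $\epsilon=C/L$. This proves (a).

(b) For each maximal island, of level $i$ say, choose a ball of radius $\rho_i^2$ containing its bond set. Let $F(e)$ be the largest of $1$ and the numbers $M_i^8$ attached to the balls containing $e$. Put $\omega=(\mathcal MF)^{1/4}$, so that $\omega\ge M^2$.

This weight is adapted. Indeed, let $e,e'$ belong to a maximal island of level $i$. Averages of $F$ about $e$ over radii at least $\rho_i^2$ are at most $C\mathcal MF(e')$. An average over a smaller radius is at most $M_k^8$, where $k$ is the largest level of a ball within distance $\rho_i^2$ of $e$. This is again at most $C\mathcal MF(e')$.

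On the islands $\omega\ge LM$. Hence each of the operators $\Sigma$, $T-1$ and $T^*-1$ maps $g$ to a field of norm at most $2\|\omega g\|/L$. Insert
\[
T\mathsf J_t\Pi T^*-e^{-t}\Pi=(T-1)\mathsf J_t\Pi T^*+(\mathsf J_t-e^{-t})\Pi T^*+e^{-t}\Pi(T^*-1)
\]
into \eqref{C}. This gives $\|(\cC-\Pi)g\|\le CL^{-1}\|\omega Mg\|$. By the maximal inequality,
\[
\sum_e\omega^2M^2\le\sum_e\mathcal MF\le C|E|^{1/2}\|F\|\le C|E|\Big(1+\sum_iL_i^{-1}\rho_i^{2d}M_i^{16}\Big)^{1/2}\le C|E| .
\]

(c) Given $y$, apply Gaussian concentration to the vectors $\zeta^\circ$ in \eqref{inside}. Apply the bounded differences inequality to the independent vectors $z$, each of which changes $F$ by at most $M_j/|E|$. By \eqref{inside}, the gradient of $\nu(F\mid y)$ on each island has norm at most $CM_j/|E|$. So $\nu(F\mid y)$ is $CM_j|E|^{-1/2}$-Lipschitz in $y$, and concentration under $\tilde\nu$ completes the proof.
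\end{proof}

\begin{lem}\label{expm}
Suppose that $\nu$ has mean zero and that $X$ is far from the family. Then for every $t$
\[
\log\nu_t\Big(e^{(1-a/2)\|\delta\|_X^2/2}\Big)\le C|X|+C\sum_{e\in X}\big\|\br{\cdot-e}^{-9/8}t\big\|^2 .
\]
\end{lem}

\begin{proof}
For $e\in X$, the weight $\omega=\br{\cdot-e}^{5/4}$ is adapted. Also $M(e)=1$ and $M\le C\br{\cdot-e}^{1/8}$. The mean of $\nu_t$ is $\bar\delta=\int_0^1\cC_{\theta t}\,t\,\dd\theta$, where $\cC_{\theta t}$ is the covariance of $\nu_{\theta t}$. Proposition \ref{cov}(a), applied to $g$ supported at $e$, therefore gives
\[
|\bar\delta_e|\le C\|\br{\cdot-e}^{-9/8}t\|.
\]
The set $X$ lies outside the islands. So, as in the previous proof, $(\delta-\bar\delta)|_X$ is a sub-Gaussian vector with parameter $(1-1/L)^{-1}$. Integrating its Laplace transform against a Gaussian gives
\[
\nu_t\big(e^{(1-a/4)\|\delta-\bar\delta\|_X^2/2}\big)\le e^{C|X|}.
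\]
Now use $\|\delta\|_X^2\le(1+a/4)\|\delta-\bar\delta\|_X^2+C\|\bar\delta\|_X^2$.
\end{proof}

\section{Sparsity of large gradients}

We first define sparsity and its witnesses. We then prove the replica inequality, and use it to show that sparsity holds with high probability.

\subsection{Sparse configurations and witnesses}
Let $\kappa:E\to\{0\}\cup[1,\infty)$. A bond $e$ is \emph{$0$-bad} if $\kappa_e\ge1$. For $k\ge1$, it is \emph{$k$-bad} if it is $(k-1)$-bad and one of the following holds:
\begin{itemize}
\item $\kappa_e\ge Q^k$;
\item the ball of radius $L_k$ about $e$ contains $n$ bonds that are $(k-1)$-bad and have mutual distances greater than $10L_{k-1}$.
\end{itemize}
Let $\cS$ be the set of $\kappa$ with no $J$-bad bond. Let $\kappa_{(k)}$ be the restriction of $\kappa$ to the bonds that are $(k-1)$-bad but not $k$-bad. If $\kappa\in\cS$, then $\kappa=\sum_{k=1}^J\kappa_{(k)}$. For every ball $B$ of radius $L_k/2$,
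\begin{equation}\label{ball}
\kappa_{(k)}(B)\le CnL_{k-1}^dQ^k\le S_k/L_{k-1}.
\end{equation}
We apply these notions to $\kappa(\eta)_e=L^{-1}\eta_e^2\,1_{\{\eta_e^2\ge L\}}$. Our aim is the following bound.

\begin{prop}\label{sparse}
$\mathbf P(\kappa(\eta)\notin\cS)\le e^{-n^J}$.
\end{prop}

A \emph{$k$-witness} rooted at $e$ is of one of two kinds. It is either the bond $e$ alone, called a \emph{leaf of order $k$}, or, for $k\ge1$, a union of $n$ $(k-1)$-witnesses whose roots lie within $L_k$ of $e$ and are more than $10L_{k-1}$ apart. Write $k(e)$ for the order of a leaf, and give the leaf mass $n^{k(e)}$. If $\kappa\notin\cS$, there is a $J$-witness $W$ with $\kappa_e\ge Q^{k(e)}$ for all $e\in W$.

A $k$-witness lies within $2L_k$ of its root, and distinct $k$-subwitnesses of $W$ are more than $6L_k$ apart. Hence:
\begin{itemize}
\item[(W1)] $W$ has mass $n^J$, and it is covered by $n^{J-k}$ balls of radius $2L_k$.
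\item[(W2)] In any ball of radius $L_k$, the leaves of order at most $k$ have total mass at most $n^k$.
\end{itemize}

For $X\subset E$, let $N_k(X)$ be the largest size of a subset of $X$ with mutual distances greater than $8L_k$. Put $w(X)=|X|+\sum_{k=1}^Jq^kN_k(X)$.

\begin{lem}\label{count}
$\sum_{X\subset E}L^{-3dq\,w(X)}\le2$.
\end{lem}

\begin{proof}
Let $X_0=X$, and let $X_k$ be a maximal subset of $X_{k-1}$ with mutual distances greater than $8L_k$. Given $X_k$, the set $X_{k-1}$ is a subset of a given set of $CL_k^d|X_k|$ bonds. So the sum of $L_k^{-2d|X_{k-1}|}$ over $X_{k-1}$ is at most $2^{|X_k|}$. The sum of $L_{J+1}^{-2d|X_J|}$ over $X_J$ is at most $2$. Thus
\[
\sum_X\prod_{k=0}^J(2L_{k+1}^{2d})^{-|X_k|}\le2.
\]
It remains to note that $2L_{k+1}^{2d}\le L^{3dq\cdot q^k}$.
\end{proof}

By (W1), $w(W)\le2n^J$. Since $\sum_{e\in W}(k(e)+1)\le n^J$, the orders can be assigned in at most $2^{n^J}$ ways. So the number of $J$-witnesses, with their orders, is at most
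\begin{equation}\label{nw}
2\,(2L^{6dq})^{n^J}.
\end{equation}

\subsection{The replica inequality}
Fix two fields $\xi,\xi'$. Let $\eta^1\sim\mu_N[\xi]$ and $\eta^2,\dots,\eta^K\sim\mu_N[\xi']$ be independent. Let $(U_e)$ be independent uniform variables on $[0,1]$. We write $P$ and $E$ for the probability and expectation on this space. Put
\[
s=\frac1K\sum_r\eta^r,\qquad\delta^r=\eta^r-s,\qquad
\Delta_e=KV_e(s_e)+\tfrac12|\delta_e|^2-\sum_rV_e(\eta_e^r).
\]
By \eqref{W}, $\Delta_e\ge0$ if $|s_e|\le L$. If $|\eta_e^r|\le L$ for all $r$, then $\Delta_e\le\vartheta KL^2=L^{-7dq}$.

Set $m_e=0$ if $|s_e|\le L$ and $U_e\ge1-e^{-\Delta_e}$. Otherwise call $e$ \emph{marked}, and set
\[
m_e=\Big\lfloor1+L^{-2}\sum_r(\eta_e^r)^2\Big\rfloor.
\]
Let $\kappa^r=\kappa(\eta^r)$ for $r\geq1$, and $\kappa^0_e=1_{\{U_e<L^{-7dq}\}}$. On a marked bond, either $\kappa^0_e=1$ or some $|\eta^r_e|$ exceeds $L$. Therefore
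\begin{equation}\label{m}
m_e\le3\Big(L^{-2}(\eta_e^1)^2+\sum_{r\ne1}\kappa_e^r\Big),\qquad m_e\le3\sum_{r=0}^K\kappa^r_e .
\end{equation}
By \eqref{nw}, $P(\kappa^0\notin\cS)\le e^{-n^J}$.

Fix $j\le J$. For $X\subset E$, let $\mathcal A_X$ be the following event, which depends only on $m|_{E\setminus X}$. The marked bonds outside $X$ can be split into a sparse family with levels at most $j$, such that $m(Y)\le S_i$ for clusters of level $i$ and $X$ is far from the family. Define
\[
\cG_X=\frac a4\|\eta^1\|_X^2-\sum_{r\ge2}\|\eta^r\|_X^2,\qquad
b_e=\sum_z\br{z-e}^{-1/4}(\xi(z)-\xi'(z))^2 .
\]

\begin{lem}\label{replica}
On $\mathcal A_X$ there is a measure $\nu$ of the form \eqref{nu}, determined by $s$ and $m|_{E\setminus X}$ and invariant under permutations of the replicas, with the following property. There is a field $t$, zero if $\xi=\xi'$, such that for every event $\cE$ determined by $(s,\delta)$,
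\[
E\big[e^{\cG_X}1_\cE\,\big|\,s,\ m|_{E\setminus X}\big]\le e^{C|X|+Cb(X)}\,\nu_t(\cE)^{a/2}.
\]
If $X=\emptyset$, the conditional law of $\delta$ is $\nu_t$.
\end{lem}

\begin{proof}
Given $s$, the fields enter the density of $\delta$ through a factor $e^{(t,\delta)}$, with $|t_e|\le|\nabla G(\xi-\xi')(e)|$. An unmarked bond outside $X$ contributes
\[
e^{-\sum_rV_e(\eta_e^r)}e^{-\Delta_e}=e^{-KV_e(s_e)}e^{-|\delta_e|^2/2}.
\]
A marked bond outside $X$ contributes a bounded function of $\delta_e$, symmetric in the replicas and supported in $|\delta_e|^2\le L^2m_e$. So on a cluster of level $i$ we have $\|\delta\|_Y\le LS_i^{1/2}\le S_i$.

It follows that the conditional law of $\delta$ is $\Xi\,\nu_t/\nu_t(\Xi)$, where $\nu$ is as claimed and
\[
\Xi=\exp\Big(\tfrac12\|\delta\|_X^2-\sum_{e\in X}\sum_rV_e(\eta_e^r)\Big).
\]
By symmetry, $\nu$ has mean zero.

Now $\sum_r\|\eta^r\|_X^2=K\|s\|_X^2+\|\delta\|_X^2$. The bounds $at^2\le V_e(t)\le t^2/2$ give first $\Xi\ge e^{-K\|s\|_X^2/2}$, and then
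\[
\frac\Xi{\nu_t(\Xi)}\le\exp\Big(\frac{1-a}2\|\delta\|_X^2-\frac a2\|\eta^1\|_X^2+\frac K2\|s\|_X^2\Big)\le e^{(1-a)\|\delta\|_X^2/2-\cG_X}.
\]
The last step uses $\frac K2s^2\le\frac1K(\eta^1)^2+\sum_{r\ge2}(\eta^r)^2$ and $K\ge4/a$. Apply H\"older's inequality with exponents $2/a$ and $(1-a/2)^{-1}$, noting that $(1-a)/(1-a/2)\le1-a/2$. The result follows from Lemma \ref{expm} and \eqref{schur}.
\end{proof}

\subsection{The choice of $X$}
Fix a set $W\subset E$ of \emph{seeds}, possibly empty. Let $\cD_0=W\cup\{e:m_e>0\}$. A set of bonds is $R$-connected if any two of its elements are joined inside it by steps of length at most $R$. Obtain $\cD_k$ from $\cD_{k-1}$ by deleting every $R_k$-connected component that misses $W$ and has $m$-weight at most $S_k$. Declare the $\rho_k$-connected components of the deleted sets to be clusters of level $k$.

Let $X=\cD_j$ and $\mathbf m=m(X)+|W|\ge|X|$. Then $\mathcal A_X$ holds. Moreover, for $1\le k\le j$:
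\begin{itemize}
\item[(X)] $X$ is covered by the $r_k$-neighborhood of $W$, together with at most $\mathbf m/S_k$ balls of radius $2r_k$.
\end{itemize}
Indeed, the $R_k$-connected component in $\cD_{k-1}$ of a bond $e\in X$ is contained in $X$. If its $(m+1_W)$-weight is at most $S_k$, it meets $W$ and has diameter at most $r_k$. Otherwise $X$ carries weight more than $S_k$ within distance $r_k$ of $e$. At most $\mathbf m/S_k$ bonds of the second kind can be pairwise more than $2r_k$ apart. This proves (X).

Put $\theta_j=1/L_{j+1}$ for $j<J$, and $\theta_J=0$. Let $\Upsilon_W(\kappa)$ be the sum over $k\le J$ of the $\kappa_{(k)}$-weight of the $r_k$-neighborhood of $W$. From (X) and \eqref{ball} we get
\begin{equation}\label{kX}
\kappa(X)\le2\mathbf m/L+\Upsilon_W(\kappa)+\theta_j|E|\qquad\text{for }\kappa\in\cS .
\end{equation}
If $W$ is empty or a subset of a $J$-witness, then (X) and (W1) give
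\begin{equation}\label{wX}
w(X)\le2\mathbf m+2n^J1_{\{W\ne\emptyset\}}+\theta_j|E| .
\end{equation}

Suppose now that $\kappa^r\in\cS$ for all $r\ne1$, and put $\Upsilon=\sum_{r\ne1}\Upsilon_W(\kappa^r)+\theta_j|E|$. By \eqref{m} and \eqref{kX},
\[
m(X)+\sum_{r\ne1}\kappa^r(X)\le C\big(L^{-2}\|\eta^1\|_X^2+|W|/L+\Upsilon\big).
\]
Every bond of $X\setminus W$ is marked, so $\|\eta^r\|_X^2\le\|\eta^r\|_W^2+Lm(X)+L\kappa^r(X)$. Combining these two bounds gives
\begin{equation}\label{master}
\cG_X\ge\frac a8\|\eta^1\|_X^2+Lm(X)-\sum_{r\ge2}\|\eta^r\|_W^2-C(|W|+L\Upsilon).
\end{equation}

\subsection{Proof of Proposition \ref{sparse}}
It suffices to prove the implication
\begin{equation}\label{boot}
\mathbf P(\kappa(\eta)\in\cS)\ge3/4\quad\Longrightarrow\quad\mathbf P(\kappa(\eta)\notin\cS)\le e^{-n^J}.
\end{equation}
To see why, replace $V_e(t)$ by $\theta V_e(t)+(1-\theta)t^2/2$ and $\sigma$ by $\theta\sigma$, with $\theta\in[0,1]$. All our hypotheses are preserved, and the probability of $\cS$ is continuous in $\theta$. For a $J$-witness $W$, let
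\[
\cE_W=\{\eta:\eta_e^2\ge LQ^{k(e)}\text{ for all }e\in W\}.
\]
At $\theta=0$ the field $\eta$ is centered Gaussian with covariance $\Pi\le1$. So $\mathbf P(\cE_W)\le2^{n^J}e^{-Ln^J/4}$, and the hypothesis of \eqref{boot} follows from \eqref{nw}. By continuity and \eqref{boot}, it persists up to $\theta=1$.

Assume the hypothesis of \eqref{boot}, and fix a $J$-witness $W$.

\emph{Step 1: a good field close to $\xi$.} By shift invariance and \eqref{ball},
\[
\mathbf E\big[\Upsilon_W(\kappa(\eta))1_{\{\kappa(\eta)\in\cS\}}\big]\le C|W|\sum_kr_k^dS_kL_k^{-d}\le n^J/L .
\]
Together with \eqref{apriori}, this shows that for a suitable $C$ the event
\[
\mathcal T=\{\kappa(\eta)\in\cS,\ L\Upsilon_W(\kappa(\eta))+\|\eta\|_W^2\le Cn^J\}
\]
has $\mathbf P$-probability at least $1/2$. Likewise, with probability at least $1/2$ we have $\kappa^0\in\cS$ and $L\Upsilon_W(\kappa^0)\le Cn^J$.

The set of $\xi'$ with $\mu_N[\xi'](\mathcal T)\ge1/4$ has probability at least $1/3$. By \eqref{conc}, outside a set of $\xi$ of probability $Ce^{-c(\log L)^2n^J}$, there is such a $\xi'$ with
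\[
\|\hat\xi\|^2\le(\log L)^2n^J,\qquad\text{where }\hat\xi=\xi-\xi'.
\]
Fix such a pair $\xi,\xi'$.

\emph{Step 2: choice of the seeds.} Let $W'$ be the set of leaves $e\in W$ such that
\[
\sum_{|z-e|\le L_i}\hat\xi(z)^2\le(\log L)^3(2n)^i\qquad\text{for all }k(e)\le i\le J+1 .
\]
By (W2) and Markov's inequality, the leaves that fail at scale $i$ have mass at most $2^{-i}n^J/\log L$. Hence
\[
\mathbf q:=\sum_{e\in W'}Q^{k(e)}\ge\max(|W'|,n^J/2).
\]
Let $X=\cD_J$, constructed with the seeds $W'$.

\emph{Step 3: the cost of changing the field.} We claim that
\begin{equation}\label{bX}
b(X)\le C(\log L)^{16d}(m(X)+\mathbf q).
\end{equation}
Put $P_i=(\log L)^{16d}Q^i$. Take $e_0\in W'$ and $k(e_0)\le i\le J+1$. If $|e-e_0|\le2L_i/3$, the sites with $|z-e_0|>L_i$ contribute to $b_e$ at most
\[
\sum_{k\ge i}(L_k/3)^{-1/4}(\log L)^3(2n)^{k+1}\le1.
\]
For the remaining sites use $\br\cdot^{-1/4}\in\ell^{5d}$ and Young's inequality. This gives
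\begin{equation}\label{bloc}
\sum_{|e-e_0|\le2L_i/3}(b_e-2)_+\le C\big((\log L)^3(2n)^i\big)^{5d}\le P_i .
\end{equation}

For $e\in X$, let $i(e)$ be the least $i$ such that $e$ lies within $L_i/2$ of a leaf in $W'$ of order at most $i$. Then $i(e)\le J+1$. By \eqref{bloc}, the bonds with $i(e)\le1$ contribute at most $P_1|X|$ to $\sum_X(b_e-2)_+$.

For $i\ge2$, cover $X$ as in (X) with $k=i-1$. By \eqref{bloc}, the bonds with $i(e)=i$ in any one ball of this cover contribute at most $P_i$. A ball of radius $r_{i-1}$ about a seed contains such a bond only if the seed has order at least $i$. Altogether,
\[
b(X)\le(2+P_1)|X|+\mathbf m\sum_{i\ge2}\frac{P_i}{S_{i-1}}+\sum_{e\in W'}\sum_{i\le k(e)}P_i,
\]
where $\mathbf m=m(X)+|W'|$. This proves \eqref{bX}.

\emph{Step 4: the Peierls estimate.} Consider the event that $\eta^1\in\cE_W$, that $\eta^2,\dots,\eta^K\in\mathcal T$, and that $\kappa^0$ is as in Step 1. By independence, its probability is at least $c\,\mu_N[\xi](\cE_W)$. On this event $\|\eta^1\|_X^2\ge L\mathbf q$, so \eqref{master} gives $\cG_X\ge cL(\mathbf q+m(X))$. By \eqref{wX} and \eqref{bX},
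\[
\cG_X\ge C|X|+Cb(X)+3dq\,w(X)\log L+cLn^J,
\]
where $C$ is the constant of Lemma \ref{replica}. Apply that lemma and Markov's inequality to each possible value of $X$, and sum using Lemma \ref{count}. We obtain $\mu_N[\xi](\cE_W)\le Ce^{-cLn^J}$.

With Step 1, this yields $\mathbf P(\cE_W)\le Ce^{-c(\log L)^2n^J}$. Summing over witnesses by \eqref{nw} proves \eqref{boot}.\qed

\section{Proofs of the main results}

We first estimate the fluctuations on the torus. We then compare an arbitrary random gradient Gibbs measure with the torus measure. In this section all replicas have the same field, and there are no seeds.

\subsection{Fluctuations on the torus}
Let $\cC[\xi]$ be the covariance operator of $\eta$ under $\mu_N[\xi]$.

\begin{lem}\label{resp}
For every deterministic $g$,
\[
\E\|(\cC[\xi]-\Pi)g\|^2\le CL^{-2}|E|\,\|g\|_\infty^2.
\]
\end{lem}

\begin{proof}
If $\kappa^0,\dots,\kappa^K$ all lie in $\cS$, then \eqref{m} and \eqref{kX} give $m(\cD_j)\le C\theta_j|E|$ for $0\le j\le J$. Let $\mathcal B$ be the event, determined by $m$, that these inequalities hold. On $\mathcal B$ we have $\cD_J=\emptyset$, and there are at most $C|E|/L_i$ clusters of level $i$. By Lemma \ref{replica}, on $\mathcal B$ the law of $\delta$ given $(s,m)$ is centered and satisfies the hypothesis of Proposition \ref{cov}(b).

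Now
\[
\cC[\xi]=\tfrac12E\big[(\delta^1-\delta^2)\otimes(\delta^1-\delta^2)\big],
\]
and the same expression under $\gamma$ equals $\Pi$. By Jensen's inequality, $\mathcal B$ contributes at most the stated bound. By Proposition \ref{sparse}, the complement of $\mathcal B$ has averaged probability at most $(K+1)e^{-n^J}$. Its contribution is at most $N^Ce^{-n^J/2}\|g\|_\infty^2$, by \eqref{apriori} and the Cauchy--Schwarz inequality. This is negligible for large $N$.
\end{proof}

\begin{prop}\label{fluct}
Let $\phi=G\nabla^*\eta$ be the height function of mean zero, and let $\psi=\phi-\sigma G\xi$. Then
\[
\mathbf E(\psi(x)-\psi(0))^2\le C+CL^{-2}\sigma^2\Psi_d(|x|).
\]
If $d\ge5$, then $\mathbf E\phi(0)^2\le C$.
\end{prop}

\begin{proof}
For a wave vector $k\ne0$, let $\ell_k$ be the eigenvalue of $-\Delta$. Let $g_k$ be the gradient of the plane wave, normalized in $\ell^2$, so that $\|g_k\|_\infty^2\le N^{-d}$. The matrix
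\[
\tau(k,k')=\E|(g_k,(\cC[\xi]-\Pi)g_{k'})|^2
\]
is symmetric. By Lemma \ref{resp}, its row sums are at most $CL^{-2}$. In particular the thermal variance is bounded:
\[
\E\Var_{\mu_N[\xi]}(\phi(0))=N^{-d}\sum_k\ell_k^{-1}\E(g_k,\cC[\xi]g_k)\le C .
\]

The thermal mean $\bar\psi=\mu_N[\xi](\psi)$ has expectation zero, by shift invariance. Its derivative in $\xi$ is $\sigma G\nabla^*(\cC[\xi]-\Pi)\nabla G$. Put $a_k=\min(|x|^2,\ell_k^{-1})$. The Poincar\'e inequality and shift invariance give
\[
\E(\bar\psi(x)-\bar\psi(0))^2\le C\sigma^2N^{-d}\sum_{k,k'}a_k\,\tau(k,k')\,\ell_{k'}^{-1}.
\]
Since $a_k$ is nonincreasing in $\ell_k$, we have $a_k\ell_{k'}^{-1}\le a_k\ell_k^{-1}+a_{k'}\ell_{k'}^{-1}$. So the right-hand side is at most
\[
C\sigma^2L^{-2}N^{-d}\sum_ka_k\ell_k^{-1}\le C\sigma^2L^{-2}\Psi_d(|x|).
\]
For $d\ge5$, the same computation with $a_k=\ell_k^{-1}$ bounds $\E\bar\psi(0)^2$. In that case $\E(G\xi)(0)^2\le C$ as well.
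\end{proof}

\subsection{Comparison with the torus}
Let $f(\eta,\xi)$ be bounded, measurable, local and uniformly Lipschitz in $\eta$. Identify $\T$ with the box $\Lambda_N=\{0,\dots,N-1\}^d$. Write $\bar f$ for the average of $f\circ\tau_x$ over $x\in\Lambda_N$, both on the torus and on $\Z^d$. Let $\mathrm{med}_N(\xi)$ be a median of $\bar f$ under $\mu_N[\xi]$.

\begin{lem}\label{LD}
For each $\varepsilon>0$ there is $c_1=c_1(\varepsilon,f,L)>0$ such that, with $\P$-probability tending to one,
\[
\mu_N[\xi]\big(|\bar f-\mathrm{med}_N(\xi)|>\varepsilon\big)\le e^{-c_1N^d}.
\]
\end{lem}

\begin{proof}
Fix $j$, and let $X=\cD_j$ and $\cE=\{|\bar f(\eta^1)-\bar f(\eta^2)|>\varepsilon\}$. If $\kappa^r\in\cS$ for all $r\ne1$, then \eqref{master} and \eqref{wX} give
\[
\cG_X\ge C|X|+3dq\,w(X)\log L-CL|E|/L_{j+1}.
\]
Under the measure $\nu$ of Lemma \ref{replica}, the difference $\bar f(\eta^1)-\bar f(\eta^2)$ has mean zero by symmetry. Proposition \ref{cov}(c) and Lemmas \ref{replica} and \ref{count} therefore yield
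\[
P\big(\cE,\ \kappa^r\in\cS\text{ for all }r\ne1\big)\le C\exp\big(CL|E|/L_{j+1}-c_f\varepsilon^2|E|/M_j^2\big).
\]
Since $L_{j+1}/M_j^2\to\infty$, we can fix $j$ so that this is exponentially small in $N^d$.

By Proposition \ref{sparse}, $\mu_N[\xi](\kappa(\eta)\in\cS)\ge3/4$ with probability tending to one. For such $\xi$, the replica $\eta^2$ is sparse with $\bar f(\eta^2)\le\mathrm{med}_N$ with probability at least $1/4$. The same holds with the reverse inequality. Independence of the replicas completes the proof.
\end{proof}

\begin{prop}\label{comp}
Let $\mu[\xi]$ be a random gradient Gibbs measure with tilt $u$, not necessarily shift-covariant. Then $\bar f-\mathrm{med}_N(\xi)\to0$ in probability under $\P(\dd\xi)\mu[\xi]$. Consequently
\[
\E\mu[\xi](\bar f)-\mathbf Ef\to0\qquad\text{as }N\to\infty.
\]
\end{prop}

\begin{proof}
Given $\xi$, sample rescaled heights $\phi$ from $\mu[\xi]$ and, independently, $\phi'$ from $\mu_N[\xi]$. Normalize both to vanish at $0$. By Definition \ref{tilt} and Proposition \ref{fluct}, the averaged second moments of $\phi(x)$ and $\phi'(x)$ are $o(N^2)$, uniformly on $\Lambda_N$.

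Fix a small $\theta>0$ and an odd integer $\ell\sim\theta N$. On $\Lambda_N$ let $\chi$ be $1/\ell$ times the distance to the outermost layer of $\Lambda_N$, truncated at $1$. Put $\chi=0$ elsewhere. Condition on both fields at the sites where $\chi=0$, and consider the linear map
\[
(\phi,\phi')\mapsto\big(\phi+\chi(\phi'-\phi),\ \phi'+\chi(\phi-\phi')\big).
\]
Its Jacobian has absolute value $\prod_x|1-2\chi(x)|\ge e^{-C\theta N^d}$. The map exchanges the two fields in the bulk, and it preserves $\phi+\phi'$.

The potential energy of the pair changes only on the bonds of the shell of width $\ell+1$. It increases there by at most
\[
C\sum\big((\nabla\phi)^2+(\nabla\phi')^2+\ell^{-2}(\phi-\phi')^2\big).
\]
The field on the torus is $\xi-\bar\xi$, where $\bar\xi$ is the average of $\xi$ over $\Lambda_N$. So the field energy changes by at most $|\bar\xi|\sum_{\Lambda_N}|\phi-\phi'|$. The sum of these two bounds has expectation at most $C_\mu\theta N^d+o(N^d)$. Thus, outside an event of probability $C_\mu\sqrt\theta+o(1)$, the energy increases by at most $\sqrt\theta N^d$.

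If $|\bar f(\nabla\phi)-\mathrm{med}_N|>2\varepsilon$ and $\theta$ is small, then the second component of the image satisfies $|\bar f-\mathrm{med}_N|>\varepsilon$. Changing variables and using Lemma \ref{LD}, we find
\[
\E\mu[\xi]\big(|\bar f-\mathrm{med}_N|>2\varepsilon\big)\le C_\mu\sqrt\theta+e^{C\sqrt\theta N^d-c_1N^d}+o(1).
\]
Let $N\to\infty$ and then $\theta\to0$. The last assertion follows because $\bar f-\mathrm{med}_N\to0$ in probability under $\mathbf P$ too.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By \eqref{apriori}, the joint laws $\mathbf P$ have a local weak limit along a subsequence. The limit is shift-invariant and has first marginal $\P$. The finite-volume Gibbs kernels are continuous in the boundary condition and in the field, and $\bar\xi\to0$. So the DLR equations pass to the limit. The conditional law of $\eta$ given $\xi$ is therefore a shift-covariant random gradient Gibbs measure $\mu^u[\xi]$.

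By the bound on $\nabla G$ and dominated convergence, $(G\xi)(x)-(G\xi)(0)\to\Gamma(x)$ in $L^2$. Fatou's lemma and Proposition \ref{fluct} give, for the rescaled heights,
\[
\E\mu^u[\xi]\big((\phi(x)-\phi(0)-\sigma\Gamma(x))^2\big)\le C+CL^{-2}\sigma^2\Psi_d(|x|).
\]
In particular $\mu^u$ has tilt $u$. Undo the rescaling, noting that $\sigma\beta_*^{-1/2}=\lambda/((1+\vartheta)\beta)$. Choosing $L$ large, depending on $\varepsilon$, gives Theorem \ref{T2}.

If $\mu$ is shift-covariant with tilt $u$, Proposition \ref{comp} gives $\E\mu[\xi](f)=\lim_N\mathbf Ef$ for all admissible $f$. These expectations determine the joint law, so $\mu=\mu^u$.

By the same proposition, the ergodic average $\lim_N\bar f$ is a limit in probability of functions of $\xi$. It is thus a shift-invariant function of $\xi$, hence constant. So the joint law is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
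Let $d\ge5$. Add to the mean-zero height function on $\T$ an independent constant, uniform on $[-1/N,1/N]$. The resulting law is the Gibbs weight restricted to $|\sum_x\phi(x)|\le N^{d-1}$. As $N\to\infty$, this restriction changes the conditional law in a fixed finite set by an amount tending to zero in probability. By Proposition \ref{fluct}, the joint laws of $(\xi,\phi)$ are tight and have bounded second moments. Any limit point gives the required Gibbs measure, after undoing the rescaling.

Let $d\in\{3,4\}$. We may assume that $\beta_0,u_0$ are such that Theorem \ref{T2} holds with a small $\varepsilon$. Suppose that $\nu[\xi]$ as in the statement exists. Its gradient has tilt $u$. Apply Proposition \ref{comp} to this gradient measure and to $\mu^u$, with
\[
f=\min\{T,(\phi(x)-\phi(0)-u\cdot x)^2\}
\]
in the original heights, and let $T\to\infty$. We find that $\E\mu^u[\xi]((\phi(x)-\phi(0)-u\cdot x)^2)$ is bounded in $x$. But by Theorem \ref{T2} it is at least $c(\lambda/\beta)^2\Psi_d(|x|)-C/\beta$, which is unbounded.
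\end{proof}

\begin{thebibliography}{99}
\bibitem{ABKM} S. Adams, S. Buchholz, R. Koteck\'y and S. M\"uller. Cauchy--Born rule from microscopic models with non-convex potentials. arXiv:1910.13564.
\bibitem{AK} S. Adams and A. Koller. Characterising the infinite volume scaling limit of gradient models with non-convex energy. arXiv:2306.12226.
\bibitem{AKM} S. Adams, R. Koteck\'y and S. M\"uller. Strict convexity of the surface tension for non-convex potentials. arXiv:1606.09541.
\bibitem{AV} T. Anderson and A. Vagharshakyan. A simple proof of the sharp weighted estimate for Calder\'on--Zygmund operators on homogeneous spaces. \emph{J. Geom. Anal.} 24 (2014).
\bibitem{BK} M. Biskup and R. Koteck\'y. Phase coexistence of gradient Gibbs states. \emph{Probab. Theory Related Fields} 139 (2007).
\bibitem{BS} M. Biskup and H. Spohn. Scaling limit for a class of gradient fields with nonconvex potentials. \emph{Ann. Probab.} 39 (2011).
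\bibitem{BC} S. Buchholz and C. Cotar. Aizenman--Wehr argument for a class of disordered gradient models. arXiv:2309.12799.
\bibitem{BCS} S. Buchholz, C. Cotar and F. Schweiger. Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian free field. arXiv:2608.14526.
\bibitem{CR} R. Coifman and R. Rochberg. Another characterization of BMO. \emph{Proc. Amer. Math. Soc.} 79 (1980).
\bibitem{CD} C. Cotar and J.-D. Deuschel. Decay of covariances, uniqueness of ergodic component and scaling limit for a class of $\nabla\phi$ systems with non-convex potential. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012).
\bibitem{CDM} C. Cotar, J.-D. Deuschel and S. M\"uller. Strict convexity of the free energy for a class of non-convex gradient models. \emph{Comm. Math. Phys.} 286 (2009).
\bibitem{CK12} C. Cotar and C. K\"ulske. Existence of random gradient states. \emph{Ann. Appl. Probab.} 22 (2012), 1650--1692.
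\bibitem{CK15} C. Cotar and C. K\"ulske. Uniqueness of gradient Gibbs measures with disorder. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{D} P. Dario. Convergence to the thermodynamic limit for random-field random surfaces. arXiv:2105.03940.
\bibitem{DHP} P. Dario, M. Harel and R. Peled. Random-field random surfaces. \emph{Probab. Theory Related Fields} 186 (2023).
\bibitem{EK} A. van Enter and C. K\"ulske. Nonexistence of random gradient Gibbs measures in continuous interface models in $d=2$. \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{FrS} J. Fr\"ohlich and T. Spencer. Absence of diffusion in the Anderson tight binding model for large disorder or low energy. \emph{Comm. Math. Phys.} 88 (1983).
\bibitem{FS} T. Funaki and H. Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185 (1997).
\bibitem{HS} B. Helffer and J. Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74 (1994).
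\bibitem{IM} Y. Imry and S. Ma. Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} 35 (1975).
\bibitem{La} A. I. Larkin. Effect of inhomogeneities on the structure of the mixed state of superconductors. \emph{Sov. Phys. JETP} 31 (1970).
\bibitem{Le} J. L. Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.} 35 (1974).
\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., 2001.
\bibitem{Ra} B. R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20 (2015).
\end{thebibliography}
\end{document}
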